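\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\title[Maximal clades: an elementary proof]
{An elementary proof of the central limit theorem for maximal clades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 05C05, 60F05}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\cT{\mathcal T}
\newcommand\cG{\mathcal G}
\newcommand\ii{\mathrm i}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\begin{document}

\begin{abstract}
Drmota, Fuchs and Lee showed that the number of maximal clades in a
Yule--Harding tree, or in a random binary search tree, satisfies a central
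limit theorem in which only half of the variance enters the normalization.
We give a short proof, by cutting the tree into conditionally independent
subtrees of size at most about $\sqrt n$. We also give elementary proofs of
the moment asymptotics and of the refinements due to Janson.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

By a \emph{phylogenetic tree} we mean a finite rooted tree in which each node
is either a leaf or an internal node with one left and one right child. The
\emph{size} $|T|$ of such a tree is its number of leaves. The \emph{clade} of
a leaf consists of all leaves that lie below its parent, and a clade is
\emph{maximal} if no other clade contains it. Let $F(T)$ be the number of
maximal clades in $T$, with $F(T):=0$ when $|T|=1$. This number was proposed
by Durand, Blum and Fran\c cois \cite{DBF} as a model for the number of groups
formed by social animals.

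The \emph{Yule--Harding tree} $\cT_m$ of size $m$ is built recursively.
The tree $\cT_1$ is a single leaf. For $m\ge2$, choose $I_m$ uniformly in
$\{1,\dots,m-1\}$ and, given $I_m$, attach to the root two independent
Yule--Harding trees of sizes $I_m$ and $m-I_m$. The $n$ internal nodes of
$\cT_{n+1}$ form a random binary search tree. We are interested in
\[
  X_n:=F(\cT_{n+1}).
\]
Durand and Fran\c cois \cite{DF} found that $\E X_n/n$ converges to
\begin{equation}\label{alpha}
  \alpha:=\frac{1-e^{-2}}4 .
\end{equation}
The next three theorems are due to Drmota, Fuchs and Lee \cite{DFL14,DFL16}.
Unless we say otherwise, limits are taken as $n\to\infty$.

\begin{theorem}[\cite{DF,DFL14}]\label{Tmean}
$\E X_n=\alpha n+O(1)$.
\end{theorem}

\begin{theorem}[\cite{DFL14}]\label{Tmom}
We have
\begin{equation}\label{Xvar}
  \Var X_n\sim4\alpha^2n\log n,
\end{equation}
and, for each integer $k\ge3$,
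\begin{equation}\label{Xmom}
  \E(X_n-\E X_n)^k\sim(-1)^k\frac{2k}{k-2}\alpha^kn^{k-1}.
\end{equation}
\end{theorem}

The main result is the central limit theorem. Its normalizing constant
corresponds to one half of \eqref{Xvar}.

\begin{theorem}[\cite{DFL14}]\label{TCLT}
\[
  \frac{X_n-\E X_n}{\sqrt{2\alpha^2n\log n}}\dto N(0,1).
\]
\end{theorem}

Janson \cite{J} traced the missing half of the variance to rare large clades.
Given a cut-off $N=N(n)$, a clade is called \emph{small} if it has at most
$N+1$ elements, and \emph{large} otherwise. Let $X_n^N$ count the clades of
$\cT_{n+1}$ that are maximal among the small ones.

\begin{theorem}[\cite{J}]\label{Tsmall}
Suppose that $N\ge\sqrt n$ for large $n$, and that $N=o(\sqrt{n\log n})$.
\begin{enumerate}
\item[(i)] We have $\Var X_n^N\sim\Var(X_n-X_n^N)\sim2\alpha^2n\log n$ and
\begin{equation}\label{smallclt}
  \frac{X_n^N-\E X_n^N}{\sqrt{\Var X_n^N}}\dto N(0,1).
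\end{equation}
Moreover, $\E|X_n-X_n^N|=O(\sqrt n)=o\bigl(\sqrt{\Var X_n^N}\bigr)$.
\item[(ii)] If in addition $N/\sqrt n\to\infty$, then
$\PP(X_n\ne X_n^N)\to0$.
\end{enumerate}
\end{theorem}

He also obtained the absolute moments.

\begin{theorem}[\cite{J}]\label{Tp}
For each real $p>2$,
\[
  \E|X_n-\E X_n|^p\sim\frac{2p}{p-2}\alpha^pn^{p-1}.
\]
\end{theorem}

We know of two earlier proofs of Theorem~\ref{TCLT}. The one in
\cite{DFL14,DFL16} is analytic, and rests on a study of the singularities of
a bivariate generating function. The one in \cite{J} writes $F$ as an additive
functional, decomposes and truncates its toll function, and applies a
martingale central limit theorem; the error terms and the conditional square
function are controlled by variance estimates of Holmgren and Janson
\cite{HJ}. Theorem~\ref{Tp} is proved in \cite{J} by an induction based on
Rosenthal's inequality, followed by a series of approximations.

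Our aim is a simpler proof of Theorem~\ref{TCLT}. We stop the recursive
construction of the tree at every subtree of size at most $N+1$. These
subtrees are conditionally independent, so $X_n^N$ is conditionally a sum of
independent variables, each of them $o(\sqrt{n\log n})$. By \eqref{Xvar}, a
subtree of size $k$ contributes a variance of about $4\alpha^2\log k$ per leaf,
and a typical leaf lies in a subtree with $k$ of order $N$. The total is thus
about $4\alpha^2n\log N\sim2\alpha^2n\log n$. The factor $\frac12$ is simply
the limit of $\log N/\log n$.

We prove all five theorems from scratch. Apart from textbook facts, the only
tool is the solution of one linear recurrence. In particular, we use no
generating functions, martingales or general theorems on fringe trees.

Several of the ideas are borrowed. The cut-off near $\sqrt n$, the variable
$X_n^N$ and the observation that large clades may be neglected are from
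\cite{J}. Conditioning on the first steps of a recursive splitting, in order
to obtain a sum of independent variables, goes back at least to the work of
Dvoretzky and Robbins \cite{DR} on the parking problem. Cutting a tree at a
given subtree size is familiar for split trees; see e.g.\ \cite{BH}.
Recurrences for the moments are the starting point in \cite{DF,DFL14}, and are
standard for binary search trees \cite{HN}.

Section~\ref{Sbin} contains preliminaries. Theorem~\ref{Tmean} is proved in
Section~\ref{Smean}, \eqref{Xvar} in Section~\ref{Svar}, and Theorems
\ref{TCLT} and \ref{Tsmall} in Section~\ref{SCLT}. The higher moments, which
the central limit theorem does not need, are left to Section~\ref{Smom}.

\section{Binary trees}\label{Sbin}

Write $T_v$ for the subtree of $T$ formed by a node $v$ and its descendants.
As in \cite{J}, an internal node is \emph{green} if at least one of its
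children is a leaf. The clades are the leaf sets of the subtrees $T_v$ with
$v$ green, so $F(T)$ counts the green nodes that have no green proper ancestor.
Hence $0\le F(T)\le|T|$ and, if the root has subtrees $T_{\mathsf L}$ and
$T_{\mathsf R}$,
\begin{equation}\label{rec}
  F(T)=
  \begin{cases}
    1,&\text{the root is green},\\
    F(T_{\mathsf L})+F(T_{\mathsf R}),&\text{otherwise}.
  \end{cases}
\end{equation}
For $m\ge3$, the root of $\cT_m$ is green exactly when $I_m\in\{1,m-1\}$,
which has probability $2/(m-1)$.

The following lemma solves the classical Quicksort recurrence.

\begin{lemma}\label{Lrec}
Suppose that $a_1=b_1$ and
\begin{equation}\label{qs}
  a_m=b_m+\frac2{m-1}\sum_{j=1}^{m-1}a_j,\qquad m\ge2.
\end{equation}
Then, for all $m\ge1$,
\begin{equation}\label{sol}
  a_m=b_m+2m\sum_{k=1}^{m-1}\frac{b_k}{k(k+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_m:=(a_1+\dots+a_m)/(m(m+1))$ and $u_0:=0$. Then \eqref{qs} reads
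$a_m=b_m+2mu_{m-1}$, and it gives $u_m=u_{m-1}+b_m/(m(m+1))$. Now sum.
\end{proof}

If $f$ is any function on trees, then conditioning on $I_m$ shows that
$a_m:=\E\sum_{v\in\cT_m}f((\cT_m)_v)$ satisfies \eqref{qs} with
$b_m=\E f(\cT_m)$. This gives the well-known formula (cf.\ \cite{HJ})
\begin{equation}\label{fringe}
  \E\sum_{v\in\cT_m}f\bigl((\cT_m)_v\bigr)
  =\E f(\cT_m)+2m\sum_{k=1}^{m-1}\frac{\E f(\cT_k)}{k(k+1)}.
\end{equation}

\section{The mean}\label{Smean}

Let $\nu_m:=\E F(\cT_m)$. Theorem~\ref{Tmean} is contained in the next lemma.

\begin{lemma}\label{Lmean}
As $m\to\infty$, $\nu_m=\alpha(m+2)+o(1)$.
\end{lemma}

\begin{proof}
We have $\nu_2=\nu_3=1$ and, by \eqref{rec},
$(m-1)\nu_m=2+2\sum_{j=2}^{m-2}\nu_j$ for $m\ge3$. Taking differences,
\[
  m\nu_{m+1}=(m-1)\nu_m+2\nu_{m-1},\qquad m\ge3.
\]
The sequence $m+2$ is one solution of this equation, so we put
$r_m:=\nu_m/(m+2)$ and find
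\[
  r_{m+1}-r_m=-\frac{2(m+1)}{m(m+3)}\,(r_m-r_{m-1}),\qquad m\ge3.
\]
Since $r_2=\frac14$ and $r_3=\frac15$, induction gives
$r_{m+1}-r_m=(-2)^{m-1}(m+1)/(m+3)!$ for $m\ge2$. Thus $r_m$ converges, with
an error $o(1/m)$, to
\[
  \frac14+\frac1{16}\sum_{j=5}^\infty\frac{(j-2)(-2)^j}{j!}.
\]
The terms with $j=0,\dots,4$ would be $-2,\,2,\,0,\,-\frac43,\,\frac43$, so
they may be included. The series then sums to $-4e^{-2}$, and the limit is
$\alpha$.
\end{proof}

\section{Variance}\label{Svar}

We centre at $\alpha m$, because this is additive over subtrees. Let
$D_m:=F(\cT_m)-\alpha m$. Then $|D_m|\le m$, and $\E D_m=O(1)$ by
Lemma~\ref{Lmean}.

Fix a function $h:\mathbb R\to\mathbb R$ and put
\[
  a_m:=\E h(D_m),\qquad
  c_{j,k}:=\E\bigl(h(D_j+D_k')-h(D_j)-h(D_k')\bigr),
\]
where $D'_k$ is a copy of $D_k$ independent of $D_j$. By \eqref{rec}, for
$m\ge3$,
\[
  a_m=\frac2{m-1}h(1-\alpha m)
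  +\frac1{m-1}\sum_{j=2}^{m-2}\bigl(a_j+a_{m-j}+c_{j,m-j}\bigr).
\]
In other words, \eqref{qs} holds with $b_1:=a_1$, $b_2:=a_2-2a_1$ and
\begin{equation}\label{bm}
  b_m:=\frac2{m-1}\bigl(h(1-\alpha m)-a_1-a_{m-1}\bigr)
  +\frac1{m-1}\sum_{j=2}^{m-2}c_{j,m-j},\qquad m\ge3.
\end{equation}
The choice $h(x)=x^2$ yields \eqref{Xvar}, with an error term.

\begin{lemma}\label{Lvar}
Uniformly in $m\ge1$, both $\E D_m^2$ and $\sigma_m^2:=\Var F(\cT_m)$ equal
$4\alpha^2m\log m+O(m)$.
\end{lemma}

\begin{proof}
For $h(x)=x^2$ we have $c_{j,k}=2\E D_j\E D_k=O(1)$, so \eqref{bm} becomes
\[
  b_m=2\alpha^2m-\frac{2a_{m-1}}{m-1}+O(1).
\]
As $a_{m-1}\ge0$, we have $b_m\le Cm$ for some constant $C$, and \eqref{sol}
shows that $a_m=O(m\log m)$ for $m\ge2$. Consequently
$b_m=2\alpha^2m+O(\log m)$, and now \eqref{sol} gives
$a_m=4\alpha^2m\log m+O(m)$. Finally, $\sigma_m^2=a_m-(\E D_m)^2=a_m+O(1)$.
\end{proof}

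\section{Asymptotic normality}\label{SCLT}

Let $N$ be as in Theorem~\ref{Tsmall}; for Theorem~\ref{TCLT} one may take
$N=\sqrt n$. In this section we write
\[
  m:=n+1,\qquad M:=\lfloor N\rfloor+1,\qquad s_n:=\sqrt{2\alpha^2n\log n},
\]
and take $n$ so large that $2\le M<m$. The assumptions on $N$ imply
\begin{equation}\label{M}
  m/M=O(\sqrt n),\qquad M=o(s_n),\qquad 4\alpha^2m\log M\sim s_n^2 .
\end{equation}

Call a node \emph{large} if its subtree has size greater than $M$. Removing
the large nodes from $\cT_m$ leaves subtrees $B_1,\dots,B_K$, listed from left
to right, which we call \emph{blocks}. Their sizes $m_1,\dots,m_K$ are at most
$M$ and have sum $m$.

Carry out the recursive construction of $\cT_m$ at the large nodes only, and
let $\cG$ be the $\sigma$-field generated by these splits. It determines $K$,
the sizes $m_j$, and which large nodes are green. To finish the construction,
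we grow a tree of the prescribed size at the root of each block. Thus,
\emph{given $\cG$, the blocks are independent Yule--Harding trees of sizes
$m_1,\dots,m_K$.}

Let $W$ be the sum of the sizes of all large clades, let $A$ be the number of
maximal clades that are large, and let $J$ be the set of $j$ such that $B_j$
lies below a large green node. All three are $\cG$-measurable. The small clades
are exactly the clades of the blocks. A maximal clade of $B_j$ is maximal in
$\cT_m$ if and only if $j\notin J$. Hence
\begin{equation}\label{dec}
  X_n^N=\sum_{j=1}^KF(B_j),\qquad X_n^N-X_n=\sum_{j\in J}F(B_j)-A.
\end{equation}
Since $A\le W$ and $\sum_{j\in J}m_j\le W$, it follows that
\begin{equation}\label{diff}
  |X_n^N-X_n|\le W.
\end{equation}

\begin{lemma}\label{LKW}
$\E K\le2m/M$ and $\E W\le6m/M$.
\end{lemma}

\begin{proof}
Suppose that $f(T)=0$ for $|T|\le M$, and that $\E f(\cT_k)\le c$ for $k>M$.
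Then the right-hand side of \eqref{fringe} is at most $c\,(2m/(M+1)-1)$.
The number of large nodes is $K-1$; to count them, take $f(T)=1$ for $|T|>M$,
and $c=1$. For $W$, take $f(T)=|T|$ if $|T|>M$ and the root is green, and
$f(T)=0$ otherwise. Then $\E f(\cT_k)=2k/(k-1)\le3$ for $k>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TCLT}]
Define
\[
  U:=\E(X_n^N\mid\cG)=\sum_{j=1}^K\nu_{m_j},\qquad
  V:=\Var(X_n^N\mid\cG)=\sum_{j=1}^K\sigma^2_{m_j},
\]
and $S:=X_n^N-U$. In what follows, implicit constants are deterministic.

By Lemma~\ref{Lmean}, $U=\alpha m+O(K)$ and $\E X_n=\alpha m+O(1)$.
Together with \eqref{diff} this gives $X_n-\E X_n=S+O(K+W)$. By
Lemma~\ref{LKW} and \eqref{M}, $\E(K+W)=O(\sqrt n)=o(s_n)$. It therefore
suffices to show that
\begin{equation}\label{Sclt}
  S/s_n\dto N(0,1).
\end{equation}

We have $0\le m_j\log(M/m_j)\le M$ and $m\le KM$. Thus Lemma~\ref{Lvar} yields
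\[
  V=4\alpha^2\sum_{j=1}^Km_j\log m_j+O(m)=4\alpha^2m\log M+O(KM).
\]
Since $\E(KM)\le2m=o(s_n^2)$, we conclude from \eqref{M} that
\begin{equation}\label{V}
  \E\bigl|V/s_n^2-1\bigr|\to0.
\end{equation}

Given $\cG$, the variable $S$ is the sum of the independent centred variables
$F(B_j)-\nu_{m_j}$, which are bounded by $M=o(s_n)$. So the usual proof of the
central limit theorem applies. If $\E\xi=0$, $\E\xi^2=\sigma^2$, $|\xi|\le M$
and $|t|M\le1$, then comparison with $1-t^2\sigma^2/2$ gives
\[
  \bigl|\E e^{\ii t\xi}-e^{-t^2\sigma^2/2}\bigr|
  \le\tfrac16|t|^3M\sigma^2+\tfrac18t^4\sigma^4\le|t|^3M\sigma^2 .
\]
As $|\prod z_j-\prod w_j|\le\sum|z_j-w_j|$ for $z_j,w_j$ in the closed unit
disc, we get
\[
  \bigl|\E(e^{\ii tS}\mid\cG)-e^{-t^2V/2}\bigr|\le|t|^3MV,
  \qquad |t|\le1/M.
\]
Take $t=u/s_n$ with $u$ fixed and $n$ large, and take expectations. By
\eqref{M} and \eqref{V},
\[
  \E e^{\ii uS/s_n}=\E e^{-u^2V/(2s_n^2)}+O\bigl(|u|^3M/s_n\bigr)
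  \to e^{-u^2/2}.
\]
This proves \eqref{Sclt}.
\end{proof}

For the variances in Theorem~\ref{Tsmall} we need one more estimate.

\begin{lemma}\label{LK2}
$\E K^2=O(m^2/M^2)=O(n)$.
\end{lemma}

\begin{proof}
Keep $M$ fixed and let $L_k$ be the number of large nodes in $\cT_k$. Then
$L_k=0$ for $k\le M$, and $\E L_k\le2k/M$ for all $k$ by the proof of
Lemma~\ref{LKW}. For $k>M$ we have $L_k=1+L'+L''$, where $L'$ and $L''$ are the
counts in the two subtrees of the root, and these are independent given $I_k$.
Hence $a_k:=\E L_k^2$ satisfies \eqref{qs} with $b_k=0$ for $k\le M$ and
\[
  b_k=\E\bigl(1+2L'+2L''+2L'L''\bigr)
  \le1+\frac{4k}M+\frac{2k^2}{M^2}\le\frac{7k^2}{M^2},\qquad k>M.
\]
By \eqref{sol}, $\E(K-1)^2=a_m\le21m^2/M^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsmall}]
(i). Let $R:=X_n^N-X_n$. By \eqref{diff} and Lemma~\ref{LKW},
$\E|R|=O(\sqrt n)$. Since $U=\alpha m+O(K)$, Lemma~\ref{LK2} gives
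$\Var U=O(n)$. Hence, by \eqref{V},
\[
  \Var X_n^N=\E V+\Var U\sim s_n^2,
\]
and \eqref{smallclt} follows from \eqref{Sclt}, because
$X_n^N-\E X_n^N=S+(U-\E U)$.

Next, \eqref{dec} and the conditional independence of the blocks give
\[
  \Cov(X_n^N,R)=\E\sum_{j\in J}\sigma_{m_j}^2+\Cov(U,R).
\]
The first term is $O(\E W\log M)=O(\sqrt n\log n)$ by Lemma~\ref{Lvar}.
The second is $O(n\sqrt{\log n})$ by the Cauchy--Schwarz inequality, since
$\Var R\le2\Var X_n+2\Var X_n^N=O(n\log n)$. Both are $o(s_n^2)$, so
\[
  \Var R=\Var X_n-\Var X_n^N+2\Cov(X_n^N,R)=2s_n^2-s_n^2+o(s_n^2).
\]

(ii). If $X_n\ne X_n^N$, then there is a large clade, and so $W>M$. By Markov's
inequality and Lemma~\ref{LKW}, this has probability at most $6m/M^2\to0$.
\end{proof}

\section{Higher moments}\label{Smom}

The recurrence of Section~\ref{Svar} also gives the higher moments. The
variance bound is already strong enough to control the mixed terms $c_{j,k}$,
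so no induction is needed.

\begin{proof}[Proof of Theorem~\ref{Tp} and \eqref{Xmom}]
Fix a real $p>2$, and let $h(x)$ be either $|x|^p$ or $|x|^p\sgn x$. We show
that
\begin{equation}\label{hgoal}
  \E h(X_n-\E X_n)\sim h(-1)\frac{2p}{p-2}\alpha^pn^{p-1}.
\end{equation}
This includes both claims, since $x^k$ is such a function for every integer
$k\ge3$. Constants may now depend on $p$.

For all real $x$ and $y$,
\begin{equation}\label{hxy}
  |h(x+y)-h(x)-h(y)|\le C\bigl(|x|^{p-1}|y|+|x|\,|y|^{p-1}\bigr).
\end{equation}
Indeed, by symmetry we may assume $|y|\le|x|$, and then
$|h(x+y)-h(x)|\le p(2|x|)^{p-1}|y|$ and $|h(y)|\le|x|^{p-1}|y|$.

Let $q:=\min(p-1,2)\in(1,2]$ and $m\ge2$. Uniformly in $j\le m$, we have
$|D_j|\le m$ and, by Lemma~\ref{Lvar}, $\E D_j^2=O(m\log m)$. Jensen's
inequality thus gives
\begin{equation}\label{low}
\begin{aligned}
  \E|D_j|&=O\bigl((m\log m)^{1/2}\bigr),\\
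  \E|D_j|^{p-1}&\le m^{p-1-q}\E|D_j|^q=O\bigl(m^{p-1-q/2}\log m\bigr).
\end{aligned}
\end{equation}
By \eqref{hxy}, \eqref{low} and independence, uniformly in $j$ as
$m\to\infty$,
\[
  c_{j,m-j}=O\bigl(m^{p-1-(q-1)/2}(\log m)^{3/2}\bigr)=o(m^{p-1}).
\]
Furthermore, $|a_{m-1}|\le m^{p-2}\E D_{m-1}^2=o(m^p)$. Hence only the term
$h(1-\alpha m)$ matters in \eqref{bm}, and $b_m\sim2h(-1)\alpha^pm^{p-1}$.
Since $\sum_{k<m}k^{p-3}\sim m^{p-2}/(p-2)\to\infty$, \eqref{sol} yields
\[
  \E h(D_m)=a_m\sim2h(-1)\alpha^p\Bigl(1+\frac2{p-2}\Bigr)m^{p-1}.
\]
Finally, for $m=n+1$ we have $X_n-\E X_n=D_m+y$ with $y=-\E D_m=O(1)$. By
\eqref{hxy} and \eqref{low}, $\E h(D_m+y)=\E h(D_m)+o(m^{p-1})$, and
\eqref{hgoal} follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BH}
N. Broutin and C. Holmgren,
The total path length of split trees.
\emph{Ann. Appl. Probab.} \textbf{22} (2012), 1745--1777.

\bibitem{DFL14}
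M. Drmota, M. Fuchs and Y.-W. Lee,
Limit laws for the number of groups formed by social animals under the extra
clustering model.
\emph{Proceedings of AofA 2014}, DMTCS Proc. \textbf{BA} (2014), 73--84.

\bibitem{DFL16}
M. Drmota, M. Fuchs and Y.-W. Lee,
Stochastic analysis of the extra clustering model for animal grouping.
\emph{J. Math. Biol.} \textbf{73} (2016), 123--159.

\bibitem{DBF}
E. Durand, M. G. B. Blum and O. Fran\c cois,
Prediction of group patterns in social mammals based on a coalescent model.
\emph{J. Theoret. Biol.} \textbf{249} (2007), 262--270.

\bibitem{DF}
E. Durand and O. Fran\c cois,
Probabilistic analysis of a genealogical model of animal group patterns.
\emph{J. Math. Biol.} \textbf{60} (2010), 451--468.

\bibitem{DR}
A. Dvoretzky and H. Robbins,
On the ``parking'' problem.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{9} (1964), 209--225.

\bibitem{HJ}
C. Holmgren and S. Janson,
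Limit laws for functions of fringe trees for binary search trees and random
recursive trees.
\emph{Electron. J. Probab.} \textbf{20} (2015), no.~4. arXiv:1406.6883.

\bibitem{HN}
H.-K. Hwang and R. Neininger,
Phase change of limit laws in the quicksort recurrence under varying toll
functions.
\emph{SIAM J. Comput.} \textbf{31} (2002), 1687--1722.

\bibitem{J}
S. Janson,
Maximal clades in random binary search trees.
\emph{Electron. J. Combin.} \textbf{22} (2015), no.~1, \#P1.31.
arXiv:1408.6337.

\end{thebibliography}

\end{document}
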